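\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\setlist[enumerate]{itemsep=-.3ex,label=(\roman*)}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tU}{\tilde U}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\dto}{\stackrel{\sf d}{\longrightarrow}}
\newcommand{\pto}{\stackrel{\sf p}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
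\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{On Matching with the Maximum Likelihood Propensity Score}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{ai16} derived the normal approximation that underlies inference for nearest neighbor matching on an estimated propensity score. Their theorem and its extensions apply after the fitted coefficients have been rounded to a grid, and the limit distribution of the unrounded estimator used in practice has remained open. We prove that this estimator is asymptotically normal with the Abadie--Imbens variance, for any fixed number of matches and for any diverging number of order $o(\sqrt n)$, and we estimate the variance consistently. The result does not follow from the rounded case by approximation: rounding can change the estimator at first order, by an amount that does not shrink with the mesh. The proof combines the locality of matching, also used by \citet{chl}, with a general plug-in theorem that needs no stochastic equicontinuity. It also covers effects on the treated, quantile effects, and predictive mean matching.
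\end{abstract}

\section{Introduction}

Suppose that an observational study records, for each of $n$ units, covariates $X\in\R^d$, a binary treatment $D$, and the outcome $Y=Y(D)$ selected from two potential outcomes. The target is the average treatment effect (ATE),
\[
\tau:=\E[Y(1)-Y(0)].
\]
Propensity score matching \citep{rr83} is a standard way to estimate it. One fits a logit or probit model for $D$ by maximum likelihood, and compares each unit with the $M$ units of the other group that have the closest fitted probabilities. Often $M=1$.

The theory of \citet{ai06} gives the limit distribution when the score is known. \citet{ai16} found the variance correction due to estimating the score, and proved it for a modified procedure. The maximum likelihood estimator (MLE) $\hat\theta$ is rounded to a grid of mesh $\lambda/\sqrt n$, and one lets first $n\to\infty$ and then $\lambda\to0$. This is Le Cam's discretization, in the form given by \citet{aw12}. The same modification is made in the extensions to diverging $M$ \citep{hh24}, to augmented score models \citep{ucl24}, and, most recently, to quantile effects \citep{ghl26}. For caliper matching, \citet{kpv23} instead fit the score on an independent sample. \citet{zeng26} treat fitted two-dimensional scores, for which the estimation error and the distance between neighbors have the same order.

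For a scalar score, however, these two scales are far apart. Neighboring scores differ by order $1/n$, while estimation moves them by order $1/\sqrt n$, so almost every match can change. The matching estimator is then not stochastically equicontinuous in the coefficients, and the usual plug-in argument \citep{randles82} is unavailable. Rounding avoids the difficulty by leaving essentially finitely many coefficient values to consider, but it produces a different estimator (Proposition \ref{prop:round}). To our knowledge, no limit theorem has been proved for the unrounded estimator, even for logistic regression with one match.

Our main theorem (Theorem \ref{thm:main}) supplies it. Matching on the exact MLE, computed from the same sample, is asymptotically normal for the ATE and for the effect on the treated, and it admits valid Wald intervals. We need one more derivative of the link function than \citet{hh24}. The other conditions are weaker than theirs.

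A related work is the analysis of rank-based matching by \citet{chl}. They observe that the number of times a unit is used as a match is decided in a small catchment area, and they decouple the estimated transformation from observations falling in that area by replacing those observations with arbitrary values. Their theorem requires $M\to\infty$, and it requires the error of the transformation to be nearly constant over units with nearby true scores (their Assumption 5.7). The latter generally fails for a score that reduces dimension. We keep the locality, but mask all observations in a thin band of scores at once. Matches away from the band ignore these observations. We show that the same observations suffice to give $\hat\theta$ a nearly Gaussian conditional law in total variation. Away from the band, therefore, $\hat\theta$ acts as though independent noise had been added to it. A second, disjoint band does the same for the matches near the first.

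Two technical results carry out this plan. Theorem \ref{thm:transfer} turns limit theorems at deterministic parameter values into a limit theorem at $\hat\theta$. Theorem \ref{thm:smooth} shows that arbitrarily small regions of the sample space provide the required smoothing for solutions of smooth estimating equations. Using part of a random configuration to smooth a statistic is an idea from local limit theory; see \citet{pp11}. The proof of Theorem \ref{thm:smooth} combines Nummelin splitting, as used by \citet{bc16}, with the stratification method of \citet{dls98}.

\medskip
\noindent{\bf Paper organization.} Section \ref{sec:setup} defines the estimators and Section \ref{sec:main} states the main result. Section \ref{sec:plug} gives the plug-in theorem. Section \ref{sec:general} treats general estimated scores and measures the effect of rounding. The appendices contain the proofs.

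\section{Setup}\label{sec:setup}

Let $(X_i,D_i,Y_i(0),Y_i(1))$, $i=1,\dots,n$, be independent copies of $(X,D,Y(0),Y(1))$. We observe $Z_i:=(X_i,D_i,Y_i)$, where $Y_i:=Y_i(D_i)$. Besides $\tau$, we consider the average effect on the treated, $\tau_t:=\E[Y(1)-Y(0)\mid D=1]$. The estimators are computed in three steps.

\medskip
\noindent{\bf Step 1.} For a known link $F$, let $\hat\theta$ be a measurable maximizer over $\Theta\subset\R^d$ of
\[
\sum_{i=1}^n\big[D_i\log F(X_i^\top\theta)+(1-D_i)\log\{1-F(X_i^\top\theta)\}\big].
\]
Write $U_\theta:=F(X^\top\theta)$ and $U_{\theta,i}:=F(X_i^\top\theta)$. At the true value $\theta_0$ we write $U$ and $U_i$.

\medskip
\noindent{\bf Step 2.} Order the units $j$ with $D_j\ne D_i$ by $|U_{\theta,j}-U_{\theta,i}|$, breaking ties by index. Let $\cJ_\theta(i)$ consist of the first $M$ of them, or of all of them if there are fewer. Unit $i$ is used as a match
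\[
K_\theta(i):=\#\{j:i\in\cJ_\theta(j)\}
\]
times. Also let $N_{\omega,\theta}(i)$ be the nearest unit $j\ne i$ with $D_j=\omega$. Terms involving a neighbor that does not exist are set to zero.

\medskip
\noindent{\bf Step 3.} Impute each missing potential outcome by the average over the matches. In weighted form, the resulting estimators are
\begin{equation}\label{eq:tau}
\hat\tau(\theta):=\frac1n\sum_{i=1}^n(2D_i-1)\Big(1+\frac{K_\theta(i)}M\Big)Y_i,\qquad
\hat\tau_t(\theta):=\frac{\sum_{i}\{D_i-(1-D_i)K_\theta(i)/M\}Y_i}{\sum_{i}D_i}.
\end{equation}
We study $\hat\tau:=\hat\tau(\hat\theta)$ and $\hat\tau_t:=\hat\tau_t(\hat\theta)$.

\section{Main Result}\label{sec:main}

The first assumption concerns identification and moments.

\begin{assumption}\label{a:id}
$D$ is independent of $(Y(0),Y(1))$ given $X$, and $\E[Y(0)^2+Y(1)^2]<\infty$.
\end{assumption}

The second describes the score model. Only one covariate has to be continuous, so an intercept and discrete covariates are allowed.

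\begin{assumption}\label{a:ps}\leavevmode
\begin{enumerate}
\item $\P(D=1\mid X)=F(X^\top\theta_0)$, where $\theta_0$ is interior to the compact set $\Theta$. The vector $X$ is bounded and $\E[XX^\top]$ is nonsingular.
\item $F:\R\to(0,1)$ is twice continuously differentiable, with $f:=F'>0$.
\item The first coordinate of $\theta_0$ is nonzero. Given the other coordinates of $X$, the first has a Lebesgue density that is continuous almost everywhere.
\end{enumerate}
\end{assumption}

The last two assumptions control the bias from inexact matches.

\begin{assumption}\label{a:bv}
For $\omega=0,1$, the functions $u\mapsto\E[Y(\omega)\mid U_\theta=u]$ have versions whose total variation is bounded uniformly over $\theta$ in a neighborhood of $\theta_0$.
\end{assumption}

\begin{assumption}\label{a:M}
Either $M$ is fixed, or $M\to\infty$ and $M/\sqrt n\to0$. We put $\kappa:=\lim_n1/(2M)$.
\end{assumption}

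These conditions may be compared with Assumptions 3.1--3.4 of \citet{hh24}, which adapt those of \citet{ai16}. They ask for one derivative of $F$. We ask for two, as do \citet{ghl26}, and the logit and probit links qualify. Their uniform Lipschitz condition implies Assumption \ref{a:bv}, which also permits jumps. We do not need higher moments, continuous conditional variances, an interval support for $U$, or an assumption on the convergence of conditional expectations as $\theta\to\theta_0$.

To describe the limits, let $\mu_\omega:=\E[Y(\omega)\mid U]$, $\varepsilon:=Y-\mu_D$, $\pi:=DU+(1-D)(1-U)$, and $\dot e:=f(X^\top\theta_0)X$. The Fisher information is $\cI:=\E[\dot e\dot e^\top/\pi^2]$. Define
\begin{gather*}
\sigma^2:=\E\big[(\mu_1-\mu_0-\tau)^2+\{\pi^{-2}+\kappa(\pi^{-2}-1)\}\varepsilon^2\big],\\
\sigma_t^2:=\E\big[D(\mu_1-\mu_0-\tau_t)^2+\{U^2\pi^{-2}+\kappa(1-D)(\pi^{-2}-1)\}\varepsilon^2\big],\\
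c:=\E\Big[\frac{\dot e\,\varepsilon}{\pi^2}\Big],\qquad
c_0:=\E\Big[(1-D)\frac{\dot e\,\varepsilon}{\pi^2}\Big],\qquad
c_t:=\E\Big[\dot e\Big(\mu_1-\mu_0-\tau_t+\frac{U\varepsilon}{\pi^2}\Big)\Big].
\end{gather*}
Following the approach of \citet{ai16}, we estimate these quantities from differences between neighbors. Put
\[
\hat\varepsilon_i:=Y_i-Y_{N_{D_i,\hat\theta}(i)},\qquad
\Delta_i:=(2D_i-1)\big(Y_i-Y_{N_{1-D_i,\hat\theta}(i)}\big),
\]
and let $\hat U_i,\hat\pi_i,\hat f_i$ be the values of $U,\pi,f(X^\top\theta_0)$ for unit $i$ with $\hat\theta$ in place of $\theta_0$. Writing $\E_n$ for the average over $i$, set
\begin{gather*}
\hat\sigma^2:=\E_n\Big[(\Delta_i-\hat\tau)^2+\Big\{\frac1{\hat\pi_i^2}-\frac1{\hat\pi_i}+\frac{\hat\pi_i^{-2}-1}{2M}\Big\}\frac{\hat\varepsilon_i^2}2\Big],\\
\hat\sigma_t^2:=\E_n\Big[D_i(\Delta_i-\hat\tau_t)^2+\Big\{\frac{\hat U_i^2}{\hat\pi_i^2}-\frac{\hat U_i}{\hat\pi_i}+(1-D_i)\frac{\hat\pi_i^{-2}-1}{2M}\Big\}\frac{\hat\varepsilon_i^2}2\Big],\\
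\hat c:=\E_n[\hat f_iX_i\hat\varepsilon_i/\hat\pi_i^2],\qquad
\hat c_0:=\E_n[(1-D_i)\hat f_iX_i\hat\varepsilon_i/\hat\pi_i^2],\qquad
\hat\cI:=\E_n[\hat f_i^2X_iX_i^\top/\hat\pi_i^2],\\
\hat c_t:=\E_n\big[\hat f_iX_i\{\Delta_i-(2D_i-1)\hat\varepsilon_i-\hat\tau_t+\hat U_i\hat\varepsilon_i/\hat\pi_i^2\}\big].
\end{gather*}

\begin{theorem}[Main Theorem]\label{thm:main}
Let Assumptions \ref{a:id}--\ref{a:M} hold.
\begin{enumerate}
\item (Average effect) $\sqrt n(\hat\tau-\tau)\dto N(0,\Omega)$, where $\Omega:=\sigma^2-c^\top\cI^{-1}c$.
\item (Effect on the treated) $\sqrt n(\hat\tau_t-\tau_t)\dto N(0,\Omega_t)$, where
\[
\Omega_t:=\big(\sigma_t^2-2c_0^\top\cI^{-1}c_t+c_0^\top\cI^{-1}c_0\big)/\P(D=1)^2.
\]
\item (Variance estimation) $(\hat\sigma^2,\hat\sigma_t^2,\hat c,\hat c_0,\hat c_t,\hat\cI)\pto(\sigma^2,\sigma_t^2,c,c_0,c_t,\cI)$.
\end{enumerate}
\end{theorem}

Because $D$ is independent of $(X,Y(0),Y(1))$ given $U$,
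\[
c=\E\Big[f(X^\top\theta_0)\Big\{\frac{\Cov(X,Y(1)\mid U)}U+\frac{\Cov(X,Y(0)\mid U)}{1-U}\Big\}\Big].
\]
Thus $\Omega$ is the variance found for the rounded estimator by \citet{ai16} when $M$ is fixed, and by \citet{hh24} when $M\to\infty$. Parts (i) and (ii) involve no rounding and no iterated limit. By part (iii), the plug-in Wald intervals have asymptotically nominal coverage whenever the limiting variance is positive.

\section{Plug-in Limits without Discretization}\label{sec:plug}

This section does not refer to matching. Let $Z_1,\dots,Z_n$ be i.i.d.\ random vectors and let $\hat\theta$ estimate $\theta_0\in\R^k$. With $\xi_0\sim N(0,I_k)$ independent of the sample, put
\[
\theta_{n,h}:=\theta_0+h/\sqrt n,\qquad\hat h:=\sqrt n(\hat\theta-\theta_0),\qquad\hat h_\delta:=\hat h+\delta\xi_0\quad(\delta\ge0).
\]
The noise $\xi_0$ is used only in the analysis. We seek the limit of $T_n(\hat h)$, where $T_n(h)$ is a real, jointly measurable function of the sample and $h$.

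For a set $A$ in the sample space, the masked sample $\bZ^A$ is obtained by replacing each $Z_i\in A$ with a fixed symbol. Write $d_{\rm TV}$ for the total variation distance between laws.

\begin{definition}\label{def}\leavevmode
\begin{enumerate}
\item The set $A$ is \emph{smoothing} if $\lim_{\delta\downarrow0}\limsup_nd_{\rm TV}\{(\bZ^A,\hat h),(\bZ^A,\hat h_\delta)\}=0$.
\item $T_n$ is \emph{blind to} $A$ if there are measurable functions $T_n^A$ such that, for each $L<\infty$, on events of probability tending to one, $T_n(h)=T_n^A(\bZ^A,h)$ for all $\|h\|\le L$.
\end{enumerate}
\end{definition}

\begin{theorem}[Plug-in Theorem]\label{thm:transfer}
Suppose there are smoothing sets $A_0,A_1,\dots$ and jointly measurable statistics $R_{n,\ell}(h)$, $\ell\ge1$, such that:
\begin{enumerate}[label=(\alph*)]
\item for each $\ell\ge1$, $T_n-R_{n,\ell}$ is blind to $A_\ell$ and $R_{n,\ell}$ is blind to $A_0$;
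\item for almost every $h$, $\lim_\ell\limsup_n\E[|R_{n,\ell}(h)|\wedge1]=0$;
\item for almost every $h$, $(T_n(h),\hat h)\dto(T_\infty+b^\top h,h_\infty)$, where $b\in\R^k$ and the law of $(T_\infty,h_\infty)$ do not depend on $h$.
\end{enumerate}
Then $T_n(\hat h)\dto T_\infty+b^\top h_\infty$.
\end{theorem}

Condition (c) is the type of input used in discretization arguments. Conditions (b) and (c) each involve one deterministic $h$ at a time, and nothing is assumed about the oscillation of $h\mapsto T_n(h)$.

For (b) to hold, the sets $A_\ell$ will have to be small. Such sets exist when $\hat\theta$ solves a smooth estimating equation.

\begin{assumption}\label{a:Z}
$Z$ has a subvector $(V,W)$, with $V$ scalar, such that the following hold.
\begin{enumerate}
\item $\hat\theta\pto\theta_0$, and $\sum_i\psi(V_i,W_i,\hat\theta)=0$ with probability tending to one, where $\psi$ is $\R^k$-valued and continuously differentiable in all its arguments.
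\item $\psi(V,W,\theta_0)$ has mean zero and finite variance, $\|\partial_\theta\psi\|$ has an integrable envelope near $\theta_0$, and $J:=\E[\partial_\theta\psi(V,W,\theta_0)]$ is nonsingular.
\item Given $W$, the variable $V$ has a Lebesgue density that is continuous almost everywhere.
\end{enumerate}
\end{assumption}

By Taylor expansion and the uniform law of large numbers, (i) and (ii) give
\begin{equation}\label{eq:lin}
\hat h=n^{-1/2}\sum_{i=1}^n\varphi(Z_i)+o_\P(1),\qquad\varphi(Z):=-J^{-1}\psi(V,W,\theta_0).
\end{equation}

\begin{theorem}[Small Smoothing Sets]\label{thm:smooth}
Let Assumption \ref{a:Z} hold. Suppose that $z_1,\dots,z_k$ lie in the support of $(V,W)$ and that the vectors $\partial_v\psi(z_j,\theta_0)$ are linearly independent. Then $\{(V,W)\in O\}$ is smoothing for every open set $O$ containing $z_1,\dots,z_k$.
\end{theorem}

\section{Generalized Framework}\label{sec:general}

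We now match on a general scalar score $U_\theta:=\phi(X,\theta)$, $\theta\in\R^k$, and keep the notation of Step 2. Let $G_n$ and $H_n$ be real functions of $Z$ that converge in $L^2$ to $G$ and $H$. Consider
\[
S_n(\theta):=\frac1n\sum_{i=1}^n\Big\{G_n(Z_i)+\frac{K_\theta(i)}MH_n(Z_i)\Big\}.
\]
For example, $G_n=H_n=(2D-1)Y$ gives $\hat\tau(\theta)$ in \eqref{eq:tau}.

\subsection{General Theory}

Denote the regression of a variable $Q$ on the score within group $\omega$ by
\[
\Pi_{\omega,\theta}Q:=\frac{\E[Q\ind(D=\omega)\mid U_\theta]}{\P(D=\omega\mid U_\theta)},\qquad\Pi_\omega:=\Pi_{\omega,\theta_0}.
\]
A subscript $D$ or $1-D$ selects the corresponding $\omega$, so that $\Pi_{D,\theta}Q=\E[Q\mid U_\theta,D]$. The population counterpart of $S_n(\theta)$ is $s_n(\theta):=\E[G_n+\Pi_{1-D,\theta}H_n]$. Let $\pi$ be $\P(D=\omega\mid U)$ evaluated at $\omega=D$, which agrees with Section \ref{sec:main}, and put
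\[
r:=\pi^{-1}-1,\qquad\varepsilon_H:=H-\Pi_DH,\qquad\chi:=G+\Pi_{1-D}H+r\varepsilon_H.
\]

The first assumption parallels Assumption \ref{a:ps}, but it does not require any model to be correct.

\begin{assumption}\label{a:design}\leavevmode
\begin{enumerate}
\item $X$ is bounded, and $\eta\le\P(D=1\mid X)\le1-\eta$ for some $\eta>0$.
\item $\phi$ is continuously differentiable on $\R^d\times\R^k$. The first coordinate of $X$ has a density given the others, and $\partial_{x_1}\phi(X,\theta)\ne0$ almost surely for each $\theta$ near $\theta_0$.
\item Assumption \ref{a:Z} holds, $X$ is a subvector of $(V,W)$, and there is no $a\ne0$ with $a^\top\partial_v\psi(V,W,\theta_0)=0$ almost surely.
\end{enumerate}
\end{assumption}

The second involves population quantities only. It is verified in Section \ref{sec:high}.

\begin{assumption}\label{a:high}
There is $b\in\R^k$ such that the following hold for each $h$, with $\theta_n:=\theta_{n,h}$.
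\begin{enumerate}
\item For $\omega=0,1$ and large $n$, $\Pi_{\omega,\theta_n}H_n=\nu_{\omega,n}(U_{\theta_n})+n^{-1/2}\gamma_{\omega,n}(U_{\theta_n})$. Here the functions $\nu_{\omega,n}$ have uniformly bounded total variation, and $\gamma_{\omega,n}(U_{\theta_n})$ converges in $L^1$ to some $\gamma_\omega(U)$.
\item $\sqrt n\{s_n(\theta_n)-s_n(\theta_0)\}\to b^\top h$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Generalized Main Theorem]\label{thm:general}
Let Assumptions \ref{a:M} and \ref{a:design} hold.
\begin{enumerate}
\item (Asymptotic normality) Under Assumption \ref{a:high},
\[
\sqrt n\{S_n(\hat\theta)-s_n(\theta_0)\}\dto N\big(0,\ \Var(\chi+b^\top\varphi)+\kappa\,\E[(\pi^{-2}-1)\varepsilon_H^2]\big).
\]
\item (Neighbor averages) For square integrable $a(Z)$ and $g(Z)$, and for $\omega=0,1$,
\[
\frac1n\sum_{i=1}^na(Z_i)\,g\big(Z_{N_{\omega,\hat\theta}(i)}\big)\pto\E[a\,\Pi_\omega g].
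\]
\end{enumerate}
\end{theorem}

\subsection{Discussion on High-Level Assumption}\label{sec:high}

Assumption \ref{a:high} can be checked when the score correctly models either the treatment or the outcome.

\begin{proposition}\label{prop:high}
Let Assumption \ref{a:design} hold.
\begin{enumerate}
\item Suppose that $\P(D=1\mid X)=e(U)$ for a continuously differentiable $e$. With $m_{\omega,n}(X):=\E[H_n\mid X,D=\omega]$, suppose that $u\mapsto\E[m_{\omega,n}(X)\mid U_\theta=u]$ has total variation bounded uniformly over large $n$ and $\theta$ near $\theta_0$. Then Assumption \ref{a:high} holds with
\[
b=-\E[(2D-1)\dot e\,\varepsilon_H/\pi^2],\qquad\dot e:=e'(U)\partial_\theta\phi(X,\theta_0).
\]
\item Suppose that $\phi(x,\theta)=x^\top\theta$, $H_n=DY$, and $\E[Y\mid X,D=1]=X^\top\theta_0$. Then Assumption \ref{a:high} holds with $b=\E[(1-D)(X-\Pi_1X)]$.
\end{enumerate}
\end{proposition}

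Part (i) covers matching on the fitted probability and on the linear predictor. It also removes the rounding from the pointwise limit for quantile treatment effects in \citet{ghl26}. Fix $\alpha\in(0,1)$, and let
\[
\hat{\mathsf F}_\omega(y):=\frac1n\sum_{i:D_i=\omega}\Big(1+\frac{K_{\hat\theta}(i)}M\Big)\ind(Y_i\le y),\qquad\hat q_\omega:=\inf\{y:\hat{\mathsf F}_\omega(y)\ge\alpha\}.
\]

\begin{corollary}[Quantile Effects]\label{cor:q}
In the setting of Section \ref{sec:setup}, let Assumptions \ref{a:ps} and \ref{a:M} hold, with $D$ independent of $(Y(0),Y(1))$ given $X$. Suppose that the distribution function $\mathsf F_\omega$ of $Y(\omega)$ satisfies $\mathsf F_\omega(q_\omega)=\alpha$ and $0<\mathsf F_\omega'(q_\omega)<\infty$. Suppose also that Assumption \ref{a:bv} holds for $\ind(Y(\omega)\le y)$, uniformly over $y$ near $q_\omega$. Then
\[
\sqrt n\{(\hat q_1-\hat q_0)-(q_1-q_0)\}\dto N(0,\Omega_q),
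\]
where $\Omega_q$ is $\Omega$ computed for the potential outcomes $\ind(Y(\omega)\le q_\omega)/\mathsf F'_\omega(q_\omega)$.
\end{corollary}

Part (ii) concerns predictive mean matching \citep{little88}. Here $D$ indicates that $Y$ is observed, $\hat\theta$ is the least squares estimator among respondents, and missing outcomes are imputed by matching on $X^\top\hat\theta$. \citet{yk20} studied this method along the lines of \citet{ai16}. The following result needs no counterpart of Assumption \ref{a:bv}.

\begin{corollary}[Predictive Mean Matching]\label{cor:pmm}
Let Assumptions \ref{a:M} and \ref{a:design}(i)--(ii) hold with $\phi(x,\theta)=x^\top\theta$. Suppose that $D$ and $Y$ are independent given $X$, $\E[Y\mid X]=X^\top\theta_0$, $\E[Y^2]<\infty$, and $\Gamma:=\E[DXX^\top]$ is nonsingular. Suppose that $Y$ has an almost everywhere continuous density given $X$. Then $\hat m:=n^{-1}\sum_iD_i\{1+K_{\hat\theta}(i)/M\}Y_i$ satisfies $\sqrt n(\hat m-\E Y)\dto N(0,\Omega_m)$, where, with $b$ as in Proposition \ref{prop:high}(ii),
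\[
\Omega_m:=\Var(U)+\E\big[D(Y-U)^2\{(\pi^{-1}+b^\top\Gamma^{-1}X)^2+\kappa(\pi^{-2}-1)\}\big].
\]
\end{corollary}

\subsection{Discussion on Rounding}

Return to Section \ref{sec:setup}, and let $\bar\theta_\lambda$ be $\hat\theta$ rounded to the nearest point of $(\lambda/\sqrt n)\mathbb Z^d$. The next example shows that the rounded and unrounded estimators need not become close as $\lambda\to0$.

\begin{proposition}\label{prop:round}
Let Assumption \ref{a:ps} hold, with $M$ fixed and $d\ge2$. Suppose that $X$ has a bounded density on $\R^d$, and that $Y(0)=Y(1)\sim N(0,1)$ is independent of $(X,D)$. Then, for every $\lambda>0$,
\[
\sqrt n\{\hat\tau(\hat\theta)-\hat\tau(\bar\theta_\lambda)\}\dto N\big(0,\ \E[\pi^{-2}-1]/M\big).
\]
\end{proposition}

The limiting variance is at least $3/M$ and does not depend on $\lambda$.

\section{Conclusion}

Matching on the maximum likelihood propensity score has the Abadie--Imbens limit without rounding or sample splitting, and its variance can be estimated consistently. The proof uses the locality of matching and the smoothing of the first-step estimator by a small part of the sample. These two properties also yield limits for quantile effects and predictive mean matching. The argument keeps the dimension fixed and gives no rate for the normal approximation.

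\appendix

\section{Proofs of Main Results}

Throughout, $C$ denotes a finite constant that does not depend on $n$.

\subsection{Proof of Theorem \ref{thm:main}}

We apply Theorem \ref{thm:general} with $\phi(x,\theta)=F(x^\top\theta)$. Parts (i) and (ii) of Assumption \ref{a:design} follow from Assumption \ref{a:ps}. Let $V$ be the first coordinate of $X$, let $W$ consist of $D$ and the other coordinates, and take
\[
\psi=X\,g(X^\top\theta)\{D-F(X^\top\theta)\},\qquad g:=f/\{F(1-F)\}.
\]
The average log-likelihood converges uniformly on $\Theta$ to a continuous function. Its only maximizer is $\theta_0$, since $F$ is strictly increasing and $\E[XX^\top]$ is nonsingular. So $\hat\theta$ is consistent, and it solves the score equation with probability tending to one. At $\theta_0$ we have $\psi=(2D-1)\dot e/\pi$, $J=-\cI$, and $\varphi=\cI^{-1}\psi$. Conditioning on $D$ multiplies the density in Assumption \ref{a:ps}(iii) by a continuous function. Hence Assumption \ref{a:Z} holds. Moreover, at $\theta_0$,
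\[
a^\top\partial_v\psi=(D-U)\,\partial_v\{(a^\top X)g(X^\top\theta_0)\}-(a^\top X)\,g(X^\top\theta_0)f(X^\top\theta_0)\,\theta_{0,1}.
\]
Suppose this vanishes almost surely. Both values of $D$ have positive probability given $X$, so the coefficient of $D-U$ vanishes, and then so does the last term. Thus $a^\top X=0$ almost surely, and $a=0$. This verifies Assumption \ref{a:design}(iii).

{\bf Part (i).} Take $G_n=H_n=(2D-1)Y$. Then $s_n(\theta_0)=\tau$, $\varepsilon_H=(2D-1)\varepsilon$, and $\chi=\mu_1-\mu_0+(2D-1)\varepsilon/\pi$. Proposition \ref{prop:high}(i) applies by Assumption \ref{a:bv}, and gives $b=-c$. Since $\E[\psi\mid X]=0$, we have $\E[\chi\psi]=c$. Therefore
\[
\Var(\chi+b^\top\varphi)=\Var(\chi)-c^\top\cI^{-1}c,\qquad\Var(\chi)=\E[(\mu_1-\mu_0-\tau)^2+\varepsilon^2/\pi^2],
\]
and Theorem \ref{thm:general}(i) gives the claim.

{\bf Part (ii).} Take $G_n=D(Y-\tau_t)$ and $H_n=-(1-D)Y$. Then $S_n(\hat\theta)=\E_n[D_i](\hat\tau_t-\tau_t)$, $s_n(\theta_0)=0$, $\varepsilon_H=-(1-D)\varepsilon$, and
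\[
\chi=D(\mu_1-\mu_0-\tau_t)+(2D-1)U\varepsilon/\pi.
\]
Now $b=-c_0$ and $\E[\chi\psi]=c_t$. Apply Theorem \ref{thm:general}(i) and Slutsky's lemma.

{\bf Part (iii).} By Theorem \ref{thm:general}(ii), $\E_n[\hat\varepsilon_i^2+\Delta_i^2]=O_\P(1)$. So we may replace $\hat U_i,\hat\pi_i,\hat f_i,\hat\tau,\hat\tau_t$ and $1/(2M)$ by their limits, the first three converging uniformly in $i$, while keeping the neighbors unchanged. Expand the squares and apply Theorem \ref{thm:general}(ii) to each product. For a bounded function $a$ of $(X,D)$, this gives
\[
\E_n[a_i\hat\varepsilon_i]\pto\E[a\varepsilon],\qquad\E_n[a_i\Delta_i]\pto\E[a\{\mu_1-\mu_0+(2D-1)\varepsilon\}].
\]
For a bounded function $a$ of $(U,D)$ and a constant $t$, it gives
\[
\E_n[a_i\hat\varepsilon_i^2]\pto2\E[a\varepsilon^2],\qquad
\E_n[a_i(\Delta_i-t)^2]\pto\E\big[a\{(\mu_1-\mu_0-t)^2+\E[\varepsilon^2/\pi\mid U]\}\big],
\]
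because $\E[\varepsilon^2/\pi\mid U]=\Var(Y(0)\mid U)+\Var(Y(1)\mid U)$. Substitution proves the first five limits. The law of large numbers handles $\hat\cI$.

\subsection{Proof of Theorem \ref{thm:transfer}}

By (c), $\hat h_\delta$ is tight for each $\delta\ge0$. Put
\[
e_\ell(\delta):=\limsup_nd_{\rm TV}\{(\bZ^{A_\ell},\hat h),(\bZ^{A_\ell},\hat h_\delta)\},\qquad
\rho_\ell(\delta):=\limsup_n\E[|R_{n,\ell}(\hat h_\delta)|\wedge1].
\]
For $\delta>0$, let $\mathsf n_\delta$ be the $N(0,\delta^2I_k)$ density. Any jointly measurable function $Q_n(h)\in[0,1]$ of the sample and $h$ satisfies
\begin{equation}\label{eq:mix}
\E[Q_n(\hat h_\delta)]=\int\E[Q_n(h)\,\mathsf n_\delta(h-\hat h)]\,{\rm d}h.
\end{equation}
The integrand is bounded by $\mathsf n_\delta(0)$. The integral over $\|h\|>L$ is at most $\P(\|\hat h_\delta\|>L)$, which is uniformly small for large $L$.

Let $g:\R\to[0,1]$ be $1$-Lipschitz. By \eqref{eq:mix}, (c), and dominated convergence, for each $\delta>0$,
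\begin{equation}\label{eq:jit}
\E[g(T_n(\hat h_\delta))]\to\int\E[g(T_\infty+b^\top h)\mathsf n_\delta(h-h_\infty)]\,{\rm d}h=\E[g(T_\infty+b^\top h_\infty+\delta b^\top\xi_0)].
\end{equation}
Likewise, \eqref{eq:mix}, (b), and the reverse Fatou lemma give $\lim_\ell\rho_\ell(\delta)=0$ for each $\delta>0$.

Since $R_{n,\ell}$ is blind to $A_0$, we have $|\rho_\ell(\delta)-\rho_\ell(0)|\le e_0(\delta)$ for every $\ell$. Hence $\limsup_\ell\rho_\ell(0)\le e_0(\delta)$ for every $\delta>0$, and so $\rho_\ell(0)\to0$. Since $T_n-R_{n,\ell}$ is blind to $A_\ell$,
\[
\limsup_n\big|\E[g(T_n(\hat h))]-\E[g(T_n(\hat h_\delta))]\big|\le\rho_\ell(0)+e_\ell(\delta)+\rho_\ell(\delta)\le2\rho_\ell(0)+e_\ell(\delta)+e_0(\delta).
\]
Combine this with \eqref{eq:jit}, let $\delta\to0$ with $\ell$ fixed, and then let $\ell\to\infty$. We obtain $\E[g(T_n(\hat h))]\to\E[g(T_\infty+b^\top h_\infty)]$, as required.

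\subsection{Proof of Theorem \ref{thm:smooth}}

Write $A:=\{(V,W)\in O\}$.

{\bf Part I.} We extract a Gaussian vector from the masked observations. Choose disjoint bounded open boxes $O_j\subset O$ with $z_j\in O_j$. Take them so small that any $k$ vectors, one from the closed convex hull of each set $\partial_v\psi(O_j,\theta_0)$, are linearly independent.

Let $p(v\mid w)$ be the conditional density of $V$. Almost surely, $p(\cdot\mid W)$ is positive and continuous at $V$. So $(V,W)$ lies almost surely in one of the countably many rectangles
\[
I\times\{w:p(v\mid w)\ge p_0\text{ for almost every }v\in I\},
\]
where $p_0>0$ is rational and $I$ is an open interval with rational endpoints. Each $O_j$ has positive probability. It therefore contains a rectangle $(a_j,a_j')\times\mathcal B_j$, with $\P(W\in\mathcal B_j)>0$, on which $p$ is almost everywhere bounded away from zero. Thus the law of $(V,W)$ is a mixture $\sum_{j=0}^k\alpha_jP_j$ in which, for $j\ge1$, $\alpha_j>0$ and
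\[
P_j={\rm Uniform}(a_j,a_j')\otimes\P(W\in\cdot\mid W\in\mathcal B_j).
\]

Generate the sample by drawing labels $\iota_i$ with probabilities $\alpha_j$, then $(V_i,W_i)$ from $P_{\iota_i}$, and then the remaining coordinates of $Z_i$. When $\iota_i=j\ge1$, write $V_i=q_j(\xi_i)$. Here $q_j:=a_j+(a_j'-a_j)\Phi$, $\Phi$ is the standard normal distribution function, and $\xi_i\sim N(0,1)$ is independent of $W_i$. Put
\[
n_j:=\#\{i:\iota_i=j\},\qquad\zeta_j:=n_j^{-1/2}\sum_{i:\iota_i=j}\xi_i,\qquad\xi_i^\circ:=\xi_i-\zeta_j/\sqrt{n_j}\quad(\iota_i=j).
\]
If $n_j=0$, an event of vanishing probability, let $\zeta_j$ be an independent standard normal variable. Let $\cG_n$ be generated by the labels, the $Z_i$ with $\iota_i=0$, and the $(W_i,\xi_i^\circ)$ with $\iota_i\ge1$. A Gaussian sample mean is independent of its residuals, so $\zeta:=(\zeta_1,\dots,\zeta_k)^\top\sim N(0,I_k)$ is independent of $\cG_n$. All observations with $\iota_i\ge1$ lie in $A$, so $\bZ^A$ is $\cG_n$-measurable.

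{\bf Part II.} We linearize the estimating equation in $(h,\zeta)$. For $t\in\R^k$ and $\iota_i=j\ge1$, put $\xi_i(t):=\xi_i^\circ+t_j/\sqrt{n_j}$ and $V_i(t):=q_j(\xi_i(t))$. For $\iota_i=0$, put $V_i(t):=V_i$. The function
\[
\Psi_n(h,t):=n^{-1/2}\sum_{i=1}^n\psi(V_i(t),W_i,\theta_{n,h})
\]
is $\cG_n$-measurable, and $\P\{\Psi_n(\hat h,\zeta)=0\}\to1$. Its derivatives are
\[
\partial_h\Psi_n=\frac1n\sum_{i}\partial_\theta\psi(V_i(t),W_i,\theta_{n,h}),\qquad
\partial_{t_j}\Psi_n=\frac1{\sqrt{nn_j}}\sum_{i:\iota_i=j}q_j'(\xi_i(t))\,\partial_v\psi(V_i(t),W_i,\theta_{n,h}).
\]
For $\iota_i\ge1$, the points $(V_i(t),W_i)$ remain in a compact set, and $|\xi_i(t)-\xi_i|=O_\P(n^{-1/2})$ uniformly over $i$ and bounded $t$. Use uniform continuity for these terms and the integrable envelope for the others. The law of large numbers then gives, uniformly on compact sets of $(h,t)$,
\begin{equation}\label{eq:C1}
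\partial_h\Psi_n\pto J,\qquad\partial_t\Psi_n\pto B,
\end{equation}
where the $j$th column of $B$ is $\sqrt{\alpha_j}\,\E[q_j'(\xi_1)\partial_v\psi(V_1,W_1,\theta_0)\mid\iota_1=j]$. As $q_j'>0$, this column is a positive multiple of an average of $\partial_v\psi(\cdot,\theta_0)$ over $O_j$. So $B$ is nonsingular. Also, $\Psi_n(0,\zeta)=O_\P(1)$ by the central limit theorem, and hence $\Psi_n(0,0)=O_\P(1)$ by \eqref{eq:C1}.

{\bf Part III.} Define
\[
h_n^*:=-J^{-1}\{\Psi_n(0,0)+B\zeta\},\qquad t_n^*(h):=-B^{-1}\{\Psi_n(0,0)+Jh\}.
\]
Given $\cG_n$, the vector $h_n^*$ is normal with the fixed nonsingular covariance $\Sigma:=J^{-1}B(J^{-1}B)^\top$. Its conditional density is $\mathsf n_1(t_n^*(h))|\det(B^{-1}J)|$. We claim that
\begin{equation}\label{eq:tv}
d_{\rm TV}\{(\bZ^A,\hat h),(\bZ^A,h_n^*)\}\to0.
\end{equation}

Fix $\epsilon>0$. Choose $L$ so that each of $\|\hat h\|$, $\|\zeta\|$, $\|\Psi_n(0,0)\|$ is at least $L$ with probability at most $\epsilon$, for large $n$. Let $L':=L+\|B^{-1}\|(1+\|J\|)L+2$. By \eqref{eq:C1}, there are constants $\epsilon_n\to0$ and events $\mathcal E_n\in\cG_n$, with $\limsup_n\P(\mathcal E_n^c)\le\epsilon$, on which $\|\Psi_n(0,0)\|\le L$ and
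\[
\Psi_n(h,t)-\Psi_n(0,0)-Jh-Bt
\]
is bounded by $\epsilon_n$, together with its first derivatives, over $\|h\|\le L$ and $\|t\|\le L'$.

Work on $\mathcal E_n$, with $n$ large and $\|h\|<L$. The map $t\mapsto t-B^{-1}\Psi_n(h,t)$ equals $t_n^*(h)+O(\epsilon_n)$ and has derivative $O(\epsilon_n)$. It is thus a contraction of the closed ball of radius $L'$ into its interior, and $\Psi_n(h,\cdot)$ has exactly one zero $t_n(h)$ in that ball. By the implicit function theorem, $t_n$ is continuously differentiable, with
\[
t_n=t_n^*+O(\epsilon_n),\qquad\partial t_n=-B^{-1}J+O(\epsilon_n)
\]
uniformly. In particular, $t_n$ is injective on the ball $\|h\|<L$.

Outside an event of probability at most $3\epsilon+o(1)$, $\mathcal E_n$ holds, $\|\hat h\|<L$, and $\zeta=t_n(\hat h)$. For a measurable set $\mathcal S$, put $\mathcal S_n:=\{h:\|h\|<L,\ (\bZ^A,h)\in\mathcal S\}$. Conditioning on $\cG_n$ and changing variables,
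\begin{align*}
\P\{(\bZ^A,\hat h)\in\mathcal S\}
&\le\E\Big[\ind_{\mathcal E_n}\int_{\mathcal S_n}\mathsf n_1(t_n(h))\,|\det\partial t_n(h)|\,{\rm d}h\Big]+3\epsilon+o(1)\\
&\le\P\{(\bZ^A,h_n^*)\in\mathcal S\}+3\epsilon+o(1),
\end{align*}
uniformly in $\mathcal S$. Applying this also to complements proves \eqref{eq:tv}.

Adding the independent vector $\delta\xi_0$ to both $\hat h$ and $h_n^*$ cannot increase the distance in \eqref{eq:tv}. So the upper limit in Definition \ref{def}(i) is at most $d_{\rm TV}\{N(0,\Sigma),N(0,\Sigma+\delta^2I_k)\}$, which tends to zero with $\delta$.

\subsection{Proof of Theorem \ref{thm:general}}

We use five lemmas, which hold under Assumptions \ref{a:M} and \ref{a:design} and are proved in Appendix \ref{app:aux}. The first four concern a deterministic sequence $\theta_n\to\theta_0$, for large $n$. Abbreviate
\[
\tU:=U_{\theta_n},\qquad\tU_i:=U_{\theta_n,i},\qquad\tPi_\omega:=\Pi_{\omega,\theta_n},\qquad w_i:=K_{\theta_n}(i)/M,
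\]
and let $\cH_n$ be generated by $(\tU_i,D_i)$, $i\le n$. Lemmas \ref{lem:w}--\ref{lem:clt} are versions, under weaker conditions, of results of \citet{ai06,ai16} and \citet{hh24}.

\begin{lemma}\label{lem:cont}
The following hold, also with $\theta_0$ replaced by any nearby point.
\begin{enumerate}
\item For integrable $Q$, the signed measure $\E[Q\ind(U_\theta\in\cdot)]$ has a Lebesgue density $p_\theta^Q$ for $\theta$ near $\theta_0$, and $p_{\theta_n}^Q\to p_{\theta_0}^Q$ in $L^1(\R)$.
\item $g(\tU)\pto g(U)$ for every Borel function $g$.
\item If $Q_n\to Q$ in $L^p$, $p\in\{1,2\}$, then $\E[Q_n\mid\tU]\to\E[Q\mid U]$ and $\tPi_\omega Q_n\to\Pi_\omega Q$ in $L^p$.
\end{enumerate}
\end{lemma}

In particular, at $\theta_n$ there are almost surely no ties among the scores or their distances.

\begin{lemma}\label{lem:w}\leavevmode
\begin{enumerate}
\item For each $p\ge1$, $\E[w_1^p\mid Z_1]$ is bounded by a constant depending only on $p$ and $\eta$.
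\item If $Q_n(Z)\to Q(Z)$ in $L^1$, then
\[
\E_n[w_iQ_n(Z_i)]\pto\E[rQ],\qquad\E_n[w_i^2Q_n(Z_i)]\pto\E[\{r^2+\kappa(\pi^{-2}-1)\}Q].
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bias}
If $\nu:\R\to\R$ has total variation ${\rm TV}(\nu)$, then
\[
\E\Big[\sum_{i=1}^n\frac1M\sum_{j\in\cJ_{\theta_n}(i)}|\nu(\tU_j)-\nu(\tU_i)|\Big]\le\frac{4M}\eta\,{\rm TV}(\nu).
\]
\end{lemma}

\begin{lemma}\label{lem:clt}
Suppose that $(G_n,H_n)\to(G,H)$ in $L^2$ and that the decomposition in Assumption \ref{a:high}(i) holds along $\theta_n$. Then $\sqrt n\{S_n(\theta_n)-s_n(\theta_n)\}\dto N(0,v(G,H))$, where
\[
v(G,H):=\Var(\chi)+\kappa\,\E[(\pi^{-2}-1)\varepsilon_H^2]\le C\,\E[G^2+H^2].
\]
\end{lemma}

Call statistics $\Xi_i(h)$, $i\le n$, \emph{local} if the following holds for every $\epsilon>0$. There are measurable functions $\Xi_i^\epsilon$ of $h$ and the indexed observations $\{(j,Z_j):|U_j-U_i|\le\epsilon\}$ such that, for each $L$, with probability tending to one, $\Xi_i(h)=\Xi_i^\epsilon(h)$ for all $i$ and $\|h\|\le L$.

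\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item With $\theta=\theta_{n,h}$, the statistics $K_\theta(i)$ and $Z_{N_{\omega,\theta}(i)}$ are local.
\item There are finite unions of intervals $I_\ell$, with $\P(U\in I_\ell)\to0$, such that for all real local $\Xi_i$ and deterministic measurable $a_n,a_{n,\ell}$, condition (a) of Theorem \ref{thm:transfer} holds, with suitable smoothing sets, for
\[
T_n(h):=\sum_i\Xi_i(h)-a_n(h),\qquad R_{n,\ell}(h):=\sum_i\ind(U_{\theta_{n,h},i}\in I_\ell)\,\Xi_i(h)-a_{n,\ell}(h).
\]
\end{enumerate}
\end{lemma}

{\bf Part (i).} With $\theta=\theta_{n,h}$, take
\begin{gather*}
\Xi_i(h):=n^{-1/2}\{G_n(Z_i)+K_\theta(i)H_n(Z_i)/M\},\qquad a_n:=\sqrt n\,s_n(\theta_0),\\
a_{n,\ell}(h):=\sqrt n\,\E[\ind(U_\theta\in I_\ell)(G_n+\Pi_{1-D,\theta}H_n)].
\end{gather*}
The last function is continuous for $\theta$ near $\theta_0$, by Lemma \ref{lem:cont}, and we set it to zero elsewhere. Lemma \ref{lem:local} gives condition (a) of Theorem \ref{thm:transfer}.

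Fix $h$, and let $\theta_n=\theta_{n,h}$. Then $R_{n,\ell}(h)$ is the statistic of Lemma \ref{lem:clt} for the pair $\ind(\tU\in I_\ell)(G_n,H_n)$. This pair converges in $L^2$ to $\ind(U\in I_\ell)(G,H)$, by Lemma \ref{lem:cont}(ii). The functions $\nu_{\omega,n}$ are uniformly bounded, because ${\rm TV}(\nu_{\omega,n})$ and $\E|\nu_{\omega,n}(\tU)|$ are. So $\nu_{\omega,n}\ind_{I_\ell}$ and $\gamma_{\omega,n}\ind_{I_\ell}$ provide the required decomposition. Hence $R_{n,\ell}(h)$ has a centered normal limit with variance at most $C\E[(G^2+H^2)\ind(U\in I_\ell)]$. This gives (b).

Next, apply Lemma \ref{lem:clt} to $(t_0G_n+t^\top\varphi,\ t_0H_n)$, for $t_0\in\R$ and $t\in\R^k$. By \eqref{eq:lin}, Assumption \ref{a:high}(ii), and the Cram\'er--Wold device, (c) holds with $(T_\infty,h_\infty)$ centered normal and
\[
\Var(t_0T_\infty+t^\top h_\infty)=\Var(t_0\chi+t^\top\varphi)+t_0^2\kappa\,\E[(\pi^{-2}-1)\varepsilon_H^2].
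\]
Theorem \ref{thm:transfer} now gives the claim, with the variance obtained at $(t_0,t)=(1,b)$.

{\bf Part (ii).} Take $\Xi_i(h):=n^{-1}a(Z_i)g(Z_{N_{\omega,\theta}(i)})$, with $\theta=\theta_{n,h}$ and zero centerings. Again (a) holds. Fix $h$, let $\theta_n=\theta_{n,h}$, and put $N(i):=N_{\omega,\theta_n}(i)$ and $k_j:=\#\{i:N(i)=j\}$. At most two of the units counted by $k_j$ belong to group $\omega$. So Lemma \ref{lem:w}(i), with $M=1$, gives $\E[k_1^2\mid Z_1]\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\E\big[\E_n|a(Z_i)g(Z_{N(i)})|\big]\le C\|a\|_2\|g\|_2.
\end{equation}
This also holds for functions depending on $n$. Using $a\ind(\tU\in I_\ell)$ in place of $a$ gives (b).

For (c), we show that $T_n(h)\pto\E[a\Pi_\omega g]$. By \eqref{eq:cs}, we may assume that $a$ and $g$ are bounded. Choose a bounded, uniformly continuous $\beta$ with $\|\Pi_\omega g-\beta(U)\|_2\le\epsilon$, and write
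\[
g=(g-\tPi_\omega g)+\{\tPi_\omega g-\beta(\tU)\}+\beta(\tU).
\]
Given $\cH_n$, the observations are independent, and the summands produced by the first term have mean zero. Two of them are uncorrelated unless the pairs $\{i,N(i)\}$ intersect. Their average therefore has second moment at most $Cn^{-2}\sum_j\E(1+k_j)^2\to0$. By \eqref{eq:cs} and Lemma \ref{lem:cont}, the second term contributes at most $C\epsilon+o(1)$ in $L^1$. The third contributes $\E[a\beta(U)]+o_\P(1)$, since $\max_i|\tU_{N(i)}-U_i|\pto0$ by the proof of Lemma \ref{lem:local}(i). Letting $\epsilon\to0$ proves (c), with $b=0$ and $T_\infty$ constant. Theorem \ref{thm:transfer} completes the proof.

\subsection{Proof of Proposition \ref{prop:high}}

Fix $h$, and let $\theta_n=\theta_{n,h}$.

{\bf Part (i).} Put $e_1:=e$ and $e_0:=1-e$. Uniformly over the support of $X$,
\begin{equation}\label{eq:de}
\sqrt n\{e_\omega(\tU)-e_\omega(U)\}\to(2\omega-1)h^\top\dot e.
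\end{equation}
By overlap, $m_{\omega,n}(X)$ converges in $L^2$. Take $\nu_{\omega,n}(\tU):=\E[m_{\omega,n}(X)\mid\tU]$. Since $\tPi_\omega H_n=\E[m_{\omega,n}(X)e_\omega(U)\mid\tU]/\E[e_\omega(U)\mid\tU]$,
\[
\sqrt n\{\tPi_\omega H_n-\nu_{\omega,n}(\tU)\}
=\frac{\E\big[\{m_{\omega,n}(X)-\nu_{\omega,n}(\tU)\}\sqrt n\{e_\omega(U)-e_\omega(\tU)\}\mid\tU\big]}{\E[e_\omega(U)\mid\tU]}.
\]
By \eqref{eq:de} and Lemma \ref{lem:cont}(iii), this converges in $L^2$ to a function of $U$. So Assumption \ref{a:high}(i) holds.

Let $\varepsilon_n:=H_n-\tPi_DH_n$ and $\tilde r:=1/e_D(\tU)-1$. Integrable functions $g_0,g_1$ of $X$ satisfy $\E[g_{1-D}(X)]=\E[rg_D(X)]$. Also $\E[\varepsilon_n\mid\tU,D]=0$. Hence
\[
s_n(\theta_n)-s_n(\theta_0)=\E[r\tPi_DH_n]-\E[rH_n]=-\E[r\varepsilon_n]=\E[(\tilde r-r)\varepsilon_n].
\]
Now $\varepsilon_n\to\varepsilon_H$ in $L^2$, and $\sqrt n(\tilde r-r)\to-(2D-1)h^\top\dot e/\pi^2$ uniformly. This gives Assumption \ref{a:high}(ii).

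{\bf Part (ii).} Here $\tPi_0H_n=0$ and $\tPi_1H_n=\tPi_1U=\tU-n^{-1/2}h^\top\tPi_1X$. Let $\nu_{1,n}$ be the identity, truncated outside a bounded interval containing all the scores. By Lemma \ref{lem:cont}(iii), $\tPi_1X\to\Pi_1X$ in $L^2$. This gives Assumption \ref{a:high}(i), and also
\[
\sqrt n\{s_n(\theta_n)-s_n(\theta_0)\}=h^\top\E[(1-D)(X-\tPi_1X)]\to b^\top h.
\]

\subsection{Proof of Corollaries \ref{cor:q} and \ref{cor:pmm}}

For Corollary \ref{cor:q}, Assumption \ref{a:design} was verified in the proof of Theorem \ref{thm:main}. Fix real $a_\omega,t_\omega$, and apply Proposition \ref{prop:high}(i) and Theorem \ref{thm:general}(i) to
\[
G_n=H_n=a_D\ind(Y\le q_D+t_D/\sqrt n).
\]
Here $s_n(\theta_0)=\sum_\omega a_\omega\mathsf F_\omega(q_\omega+t_\omega/\sqrt n)$. The Cram\'er--Wold device gives, jointly in $\omega$,
\[
\sqrt n\{\hat{\mathsf F}_\omega(q_\omega+t_\omega/\sqrt n)-\alpha\}\dto\mathsf N_\omega+t_\omega\mathsf F'_\omega(q_\omega),
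\]
where $(\mathsf N_0,\mathsf N_1)$ is centered normal, with a law that does not depend on $(t_0,t_1)$. The left side is nonnegative exactly when $\sqrt n(\hat q_\omega-q_\omega)\le t_\omega$. So $\sqrt n(\hat q_\omega-q_\omega)\dto-\mathsf N_\omega/\mathsf F_\omega'(q_\omega)$ jointly. Choosing $a_\omega=(2\omega-1)/\mathsf F'_\omega(q_\omega)$ identifies the variance of the difference, as in the proof of Theorem \ref{thm:main}(i).

For Corollary \ref{cor:pmm}, take $V=Y$, $W=(X,D)$, and $\psi=DX(Y-X^\top\theta)$. Then $J=-\Gamma$ and $\partial_v\psi=DX$, so Assumption \ref{a:design}(iii) holds. For $G_n=H_n=DY$, we have $s_n(\theta_0)=\E Y$, $\varepsilon_H=D(Y-U)$, $\chi=U+\varepsilon_H/\pi$, and $\varphi=\Gamma^{-1}X\varepsilon_H$. Apply Proposition \ref{prop:high}(ii) and Theorem \ref{thm:general}(i).

\subsection{Proof of Proposition \ref{prop:round}}

Let $\theta_{n,h_n'}$ be the rounded value of $\theta_{n,h}$. Write $w_i$ and $w_i'$ for $K_\theta(i)/M$ at $\theta_{n,h}$ and $\theta_{n,h_n'}$, and put $T_n(h):=\E_n[(w_i-w_i')^2]$. Given all covariates and treatments, the statistic in the proposition is $N(0,T_n(\hat h))$. It therefore suffices to prove that
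\[
T_n(\hat h)\pto2\kappa\,\E[\pi^{-2}-1].
\]
We may work along a subsequence on which $\sqrt n\theta_0$ converges modulo $\lambda\mathbb Z^d$. For almost every $h$, the sequence $h_n'$ then converges to a point $h'$ of a fixed shifted lattice, and $h-h'$ is not a multiple of $\theta_0$.

Since $\|h_n'-h\|\le\lambda\sqrt d$, the summands of $T_n$ are local. Lemmas \ref{lem:local} and \ref{lem:w}(i) give conditions (a) and (b) of Theorem \ref{thm:transfer}, with zero centerings. For (c), the truncation and variance bound in the proof of Lemma \ref{lem:w}(ii) reduce the task to finding the limit of $\E(w_1-w_1')^2$.

Condition on $Z_1$. That proof shows that each of $w_1,w_1'$ is determined, with probability arbitrarily close to one for large $L$, by the units whose score at the relevant parameter is within $L/n$ of that of unit 1. A unit $j\ne1$ lying in both windows satisfies
\[
|(X_j-X_1)^\top\theta_{n,h}|\le C/n,\qquad|(X_j-X_1)^\top(h-h_n')|\le C/\sqrt n.
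\]
The two directions have linearly independent limits, and $X$ is bounded with a bounded density. So this event has probability $O(n^{-3/2})$, and with probability tending to one no unit other than unit 1 lies in both windows. The Poisson approximation in that proof thus holds jointly for the two windows, with independent limits. Given $Z_1$, the weights $w_1,w_1'$ are asymptotically independent and identically distributed, with variance $\kappa(\pi^{-2}-1)$. Lemma \ref{lem:w}(i) gives convergence of second moments. So (c) holds with $b=0$, and Theorem \ref{thm:transfer} applies.

\section{Proofs of Auxiliary Results}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:cont}}

(i) Let $\Lambda$ be the product of Lebesgue measure and the law of the last $d-1$ coordinates of $X$. The signed measure is the image under $\phi(\cdot,\theta)$ of $q\,{\rm d}\Lambda$, for some $q\in L^1(\Lambda)$. Taking images does not increase the total variation norm.

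Fix $\theta'$ near $\theta_0$. The function $q$ vanishes almost everywhere outside the open set $\{\partial_{x_1}\phi(\cdot,\theta')\ne0\}$. It can thus be approximated in $L^1(\Lambda)$ by finite sums of continuous functions, each supported in the interior of a compact box contained in this set. For one such function and $\theta$ near $\theta'$, substitute $u=\phi(x,\theta)$ for $x_1$. The resulting image densities are uniformly bounded, vanish outside a fixed compact set, and converge pointwise as $\theta\to\theta'$. So they converge in $L^1$. The approximation gives absolute continuity and $L^1$ continuity at $\theta'$ for $q$ itself.

(ii) By Lusin's theorem, there is a continuous $g^*$ with $\P\{g(U)\ne g^*(U)\}<\epsilon$. By (i) with $Q=1$, the same bound holds for $\tU$ when $n$ is large. Finally, $g^*(\tU)\to g^*(U)$.

(iii) Conditional expectation is a contraction, so for the first claim we may take $Q_n=Q$ with $|Q|\le1$. Put $g_n:=p_{\theta_n}^Q/p_{\theta_n}^1$ and $g:=p_{\theta_0}^Q/p_{\theta_0}^1$, with $0/0:=0$. Then
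\[
\E|g_n(\tU)-g(\tU)|\le\|p_{\theta_n}^Q-p_{\theta_0}^Q\|_1+\|p_{\theta_n}^1-p_{\theta_0}^1\|_1\to0.
\]
By (ii) and boundedness, $g_n(\tU)\to g(U)$ in $L^p$. For the second claim, apply the first to the numerator and denominator of $\tPi_\omega Q_n$. The denominator is at least $\eta$.

\subsection{Proof of Lemma \ref{lem:w}}

(i) Condition on $Z_1$ and all covariates. The other treatments are independent, and each takes either value with probability at least $\eta$. Move from $\tU_1$ along the ordered scores in one direction, stopping when $M$ units of group $D_1$ have been met or the sample ends. The number of units passed is stochastically dominated by a sum of $M$ independent geometric variables with mean $1/\eta$. No unit beyond the stopping point uses unit 1 as a match. Apply Minkowski's inequality to the sum over the two directions.

(ii) By (i) and truncation, it suffices to study $\E_n[g(w_i)Q(Z_i)]$ for bounded $Q$ and $g(w)=w^p\wedge L$, $p\in\{1,2\}$, and then let $L\to\infty$.

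Let $u_i^-$ and $u_i^+$ be the $M$th scores of group $D_i$ to the left and right of $\tU_i$, taken to be infinite if they do not exist. Then $K_{\theta_n}(i)$ counts the units of the other group in the catchment area
\begin{equation}\label{eq:catch}
\big((u_i^-+\tU_i)/2,\ (u_i^++\tU_i)/2\big).
\end{equation}
Deleting or inserting a unit changes at most $2M$ catchment areas in its own group and at most $M$ counts in the other. So replacing one observation changes at most $6M+1$ summands. By the Efron--Stein inequality, the variance of the average is $O(M^2/n)=o(1)$.

For the mean, we find the limit law of $w_1$ given $Z_1$. Let $p_{\omega,n}$ and $p_\omega$ be the densities in Lemma \ref{lem:cont}(i) for $Q=\ind(D=\omega)$, at $\theta_n$ and $\theta_0$. Put
\[
\varrho_n(u):=\sum_{\omega}\int\exp(-|t|)\,|p_{\omega,n}(u+tM/n)-p_\omega(u)|\,{\rm d}t.
\]
Lemma \ref{lem:cont}(i) and continuity of translation in $L^1$ give $\int\varrho_n(u)\,{\rm d}u\to0$. By Lemma \ref{lem:cont}(i)--(ii), $\varrho_n(\tU_1)\pto0$ and $p_\omega(\tU_1)\pto p_\omega(U_1)>0$. Passing to subsequences, we may take these limits to be almost sure.

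Fix such a value of $Z_1$, and consider the independent points $n(\tU_j-\tU_1)/M$, $j\ge2$. The intensity of those in group $\omega$, divided by $M$, converges to the constant $p_\omega(U_1)$ in $L^1$ on bounded intervals. Note that $p_{1-D_1}(U_1)/p_{D_1}(U_1)$ is the value of $r$ at $Z_1$.

If $M$ is fixed, the two groups converge to independent Poisson processes with rates $Mp_\omega(U_1)$. By \eqref{eq:catch}, $K_{\theta_n}(1)$ converges in law to a Poisson variable with random mean $r\mathsf G/2$, where $\mathsf G\sim{\rm Gamma}(2M,1)$. The limit of $w_1$ therefore has mean $r$ and variance $(r+r^2/2)/M=\kappa(\pi^{-2}-1)$.

If $M\to\infty$, the count of group $\omega$ in any fixed interval, divided by $M$, converges in probability to $p_\omega(U_1)$ times its length. The rescaled endpoints of \eqref{eq:catch} then converge to $\pm1/\{2p_{D_1}(U_1)\}$, and $w_1\pto r$. In both cases, dominated convergence completes the proof.

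\subsection{Proof of Lemma \ref{lem:bias}}

Condition on the covariates, and order the scores as $\tU_{(1)}<\dots<\tU_{(n)}$. Let $c_m$ count the units that have a match on the other side of the gap $(\tU_{(m)},\tU_{(m+1)})$. By telescoping, the sum in the lemma is at most
\[
\sum_{m=1}^{n-1}c_m\,|\nu(\tU_{(m+1)})-\nu(\tU_{(m)})|.
\]
Move away from the gap until $M$ units of each group have been met. Every unit beyond that point finds all its matches on its own side. The geometric bound in the proof of Lemma \ref{lem:w}(i), applied to two groups and two directions, gives $\E[c_m\mid X_1,\dots,X_n]\le4M/\eta$. Summing over $m$ proves the claim.

\subsection{Proof of Lemma \ref{lem:clt}}

Write $\tPi_\omega H_n=m_\omega(\tU)$, $\varepsilon_n:=H_n-\tPi_DH_n$, and $G_n^\circ:=G_n-\tPi_DG_n$. With probability tending to one, both groups contain at least $M$ units. On that event,
\[
\sqrt n\{S_n(\theta_n)-s_n(\theta_n)\}=T_{n}^{(1)}+T_{n}^{(2)}+T_{n}^{(3)},
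\]
where
\begin{align*}
T_{n}^{(1)}&:=n^{-1/2}\sum_i\big\{(\tPi_DG_n+\tPi_{1-D}H_n)(Z_i)-s_n(\theta_n)\big\},\\
T_{n}^{(2)}&:=n^{-1/2}\sum_i\{G_n^\circ(Z_i)+w_i\varepsilon_n(Z_i)\},\\
T_{n}^{(3)}&:=n^{-1/2}\sum_i\frac1M\sum_{j\in\cJ_{\theta_n}(i)}\{m_{1-D_i}(\tU_j)-m_{1-D_i}(\tU_i)\}.
\end{align*}

For the third term, choose smooth, compactly supported $\gamma_\omega^*$ with $\E|\gamma_\omega(U)-\gamma_\omega^*(U)|\le\epsilon$, and write
\[
m_\omega=(\nu_{\omega,n}+n^{-1/2}\gamma_\omega^*)+n^{-1/2}(\gamma_{\omega,n}-\gamma_\omega^*).
\]
Apply Lemma \ref{lem:bias} to the first part and Lemma \ref{lem:w}(i) to the second. This gives
\[
\E|T_{n}^{(3)}|\le\frac{CM}{\sqrt n}+\sum_\omega\E\big[(1+w_1)|\gamma_{\omega,n}(\tU_1)-\gamma_\omega^*(\tU_1)|\big]\le C\epsilon+o(1)
\]
for large $n$. Hence $T_{n}^{(3)}\pto0$.

The first term is $\cH_n$-measurable. Its summands are i.i.d., centered, and convergent in $L^2$ by Lemma \ref{lem:cont}(iii). So $T_{n}^{(1)}\dto N(0,v_1)$, where $v_1:=\Var(\Pi_DG+\Pi_{1-D}H)$.

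Given $\cH_n$, the summands of $T_{n}^{(2)}$ are independent and centered. The conditional variance is
\[
\E_n[Q_{0,n}(Z_i)+2w_iQ_{1,n}(Z_i)+w_i^2Q_{2,n}(Z_i)],\qquad Q_{l,n}:=\tPi_D\{(G_n^\circ)^{2-l}\varepsilon_n^l\}.
\]
The $Q_{l,n}$ converge in $L^1$ by Lemma \ref{lem:cont}(iii). By Lemma \ref{lem:w}(ii), the conditional variance converges in probability to
\[
v_2:=\E[(G-\Pi_DG+r\varepsilon_H)^2]+\kappa\,\E[(\pi^{-2}-1)\varepsilon_H^2].
\]
Let $L_n:=|G_n^\circ(Z_1)|+|\varepsilon_n(Z_1)|$, whose squares are uniformly integrable. For $\epsilon>0$, Lemma \ref{lem:w}(i) gives
\[
\E\big[(1+w_1)^2L_n^2\ind\{(1+w_1)L_n>\epsilon\sqrt n\}\big]\le C\E[L_n^2\ind(L_n>n^{1/4})]+C\epsilon^{-2}n^{-1/2}\to0.
\]
Thus the conditional Lindeberg condition holds in probability, and the conditional characteristic function of $T_{n}^{(2)}$ converges in probability to that of $N(0,v_2)$. It follows that $T_{n}^{(1)}+T_{n}^{(2)}\dto N(0,v_1+v_2)$. Since $G-\Pi_DG+r\varepsilon_H$ has mean zero given $(U,D)$, we have $v_1+v_2=v(G,H)$. The bound on $v(G,H)$ follows from overlap.

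\subsection{Proof of Lemma \ref{lem:local}}

(i) Fix $\epsilon$ and $L$. Cover the compact support of $U$ by finitely many intervals of length $\epsilon/8$, each with positive probability. By overlap and $M=o(n)$, with probability tending to one each interval contains more than $M$ units of each group. For large $n$, $|U_{\theta,i}-U_i|\le\epsilon/16$ for all $i$ and all $\theta=\theta_{n,h}$ with $\|h\|\le L$. Every match and every nearest neighbor is then within $\epsilon/4$ in the score $U_\theta$.

On this event, $i\in\cJ_\theta(j)$ holds exactly when $D_j\ne D_i$, $|U_{\theta,j}-U_{\theta,i}|\le\epsilon/4$, and fewer than $M$ units of group $D_i$ precede $i$ in the ordering of Step 2 for unit $j$. Every unit involved in this criterion is within $\epsilon/2$ of unit $i$ in $U_\theta$, and so within $\epsilon$ in $U$. Computing the count by this criterion, and the nearest neighbors among the same units, defines $\Xi_i^\epsilon$.

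(ii) By Assumption \ref{a:design}(iii), there are $k$ points in the support of $(V,W)$ at which the vectors $\partial_v\psi(\cdot,\theta_0)$ are linearly independent. Let $E_1$ be the finite set of their scores. Since $\P(U\in E_1)=0$, the support points with scores outside $E_1$ still give vectors spanning $\R^k$. Choose $k$ such points with independent vectors, and let $E_0$ be the set of their scores. Put $d_0:=\dist(E_0,E_1)>0$ and, for $\ell\ge1$,
\[
A_0:=\Big\{\dist(U,E_0)<\frac{d_0}4\Big\},\quad A_\ell:=\Big\{\dist(U,E_1)<\frac{d_0}{4\ell}\Big\},\quad I_\ell:=\Big\{u:\dist(u,E_1)<\frac{d_0}{2\ell}\Big\}.
\]
The score $U$ is a continuous function of $(V,W)$, so all of $A_0,A_1,\dots$ are smoothing by Theorem \ref{thm:smooth}. Also $\P(U\in I_\ell)\to\P(U\in E_1)=0$.

Fix $\ell$ and let $\epsilon:=d_0/(16\ell)$. Take $n$ so large that $|U_{\theta,i}-U_i|\le\epsilon$ for $\theta=\theta_{n,h}$ and $\|h\|\le L$. If $U_{\theta,i}\notin I_\ell$, every unit $j$ with $|U_j-U_i|\le\epsilon$ lies outside $A_\ell$. If $U_{\theta,i}\in I_\ell$, every such unit lies outside $A_0$. After replacing $\Xi_i$ by $\Xi_i^\epsilon$, we can therefore compute $T_n-R_{n,\ell}$ from $(\bZ^{A_\ell},h)$ and $R_{n,\ell}$ from $(\bZ^{A_0},h)$, in each case by using only the unmasked units. This is condition (a).

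\begin{thebibliography}{99}

\bibitem[Abadie and Imbens(2006)]{ai06}
Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica}, 74:235--267.

\bibitem[Abadie and Imbens(2016)]{ai16}
Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica}, 84:781--807.

\bibitem[Andreou and Werker(2012)]{aw12}
Andreou, E. and Werker, B. J. M. (2012). An alternative asymptotic analysis of residual-based statistics. \emph{Review of Economics and Statistics}, 94:88--99.

\bibitem[Bally and Caramellino(2016)]{bc16}
Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli}, 22:2442--2485.

\bibitem[Cattaneo et~al.(2023)]{chl}
Cattaneo, M. D., Han, F., and Lin, Z. (2023). On Rosenbaum's rank-based matching estimator. arXiv preprint, December 2023.

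\bibitem[Davydov et~al.(1998)]{dls98}
Davydov, Yu. A., Lifshits, M. A., and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

\bibitem[Galvao et~al.(2026)]{ghl26}
Galvao, A. F., Hounyo, U., and Lu, L. (2026). Quantile treatment effects by propensity score matching. arXiv:2612.14032.

\bibitem[He and Han(2024)]{hh24}
He, Y. and Han, F. (2024). On propensity score matching with a diverging number of matches. \emph{Biometrika}, 111. Numbering follows arXiv:2310.14142.

\bibitem[Kormos et~al.(2023)]{kpv23}
Kormos, M., van der Pas, S., and van der Vaart, A. (2023). Asymptotics of caliper matching estimators for average treatment effects. arXiv:2304.08373.

\bibitem[Little(1988)]{little88}
Little, R. J. A. (1988). Missing-data adjustments in large surveys. \emph{Journal of Business \& Economic Statistics}, 6:287--296.

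\bibitem[Penrose and Peres(2011)]{pp11}
Penrose, M. D. and Peres, Y. (2011). Local central limit theorems in stochastic geometry. \emph{Electronic Journal of Probability}, 16:2509--2544.

\bibitem[Randles(1982)]{randles82}
Randles, R. H. (1982). On the asymptotic normality of statistics with estimated parameters. \emph{Annals of Statistics}, 10:462--474.

\bibitem[Rosenbaum and Rubin(1983)]{rr83}
Rosenbaum, P. R. and Rubin, D. B. (1983). The central role of the propensity score in observational studies for causal effects. \emph{Biometrika}, 70:41--55.

\bibitem[Ulloa-P\'erez et~al.(2024)]{ucl24}
Ulloa-P\'erez, E., Carone, M., and Luedtke, A. (2024). Propensity score augmentation in matching-based estimation of causal effects. arXiv:2409.19230.

\bibitem[Yang and Kim(2020)]{yk20}
Yang, S. and Kim, J. K. (2020). Asymptotic theory and inference of predictive mean matching imputation using a superpopulation model framework. \emph{Scandinavian Journal of Statistics}, 47:839--861.

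\bibitem[Zeng et~al.(2026)]{zeng26}
Zeng, Y., Tong, G., Tong, J., Lu, H., Mukherjee, B., and Li, F. (2026). Where to weight? Estimating population causal effects with weighted double score matching in complex surveys. arXiv:2610.25870.

\end{thebibliography}

\end{document}
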